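\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{The Specht modules with trivial source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemmer proved that in odd characteristic every irreducible Specht module is a signed Young module, and so has trivial source. We determine, for every prime $p$, all the Specht modules which are $p$-permutation modules. The answer is a condition on the abacus and on the leg lengths of hooks of $p$-power length. For odd $p$ the same condition describes the irreducible characters afforded by trivial source lattices. For $p=2$ every such Specht module except $S^{(2,2)}$ is a direct sum of Young modules, and we identify the summands.
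\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Direct summands of permutation modules are called \emph{$p$-permutation} modules, and the indecomposable ones are the \emph{trivial source} modules. Hemmer \cite{H}, using Fayers' classification \cite{F}, proved that for odd $p$ an irreducible Specht module $S^\lambda$ for the symmetric group $\Sigma_n$ is a signed Young module. In particular it has trivial source. Danz and Lim \cite{DL} later found its label.

Reducible Specht modules can also have trivial source, and Hudson \cite{Hu} began their classification. She treated weight one for $p>3$, and $\Sigma_{2p}$ and $\Sigma_{2p+1}$ for odd $p$. Jiang \cite{Ji} settled hook partitions, two-part partitions for odd $p$, and weight two for $p=2$. In characteristic two, Donkin and Geranios \cite{DG} found families of Specht modules which are direct sums of Young modules. We complete the classification, for all partitions and all primes.

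To describe the answer, place a \emph{bead} at each integer $\lambda_i-i$, $i\geq1$, and call the other integers \emph{gaps}. The \emph{$q$-runners} are the residue classes modulo $q$. A \emph{$q$-hook} consists of a gap $x$ and a bead $x+q$, and its \emph{leg} is the number of beads strictly between them. Say $\lambda$ is \emph{$q$-separated} if, of any two $q$-runners, one has its last bead before the first gap of the other. (For $q=2$ compare \cite{JMa}.) Put $\epsilon=2$ for odd $p$ and $\epsilon=1$ for $p=2$. Call $\lambda$ \emph{admissible} if, for every $q=p^r$ with $r\geq 1$,
\[
\lambda \text{ is $q$-separated, and the leg of each $q$-hook is a multiple of } \epsilon\,\frac{q-1}{p-1}.
\]
We prove in Theorem \ref{main} that $S^\lambda$ is a $p$-permutation module if and only if $\lambda$ is admissible, or $p=2$ and $\lambda=(2,2)$. For example, when $p=5$ the reducible modules $S^{(9,3,1,1)}$ and $S^{(6,4,4,1,1)}$ have trivial source.

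Our notation follows \cite{J,JK}. We write $\chi^\lambda$ for the irreducible character, $f^\lambda$ for its degree, $M^\lambda$ for the permutation module and $Y^\lambda$ for the Young module. A \emph{signed Young module} is an indecomposable summand of a module induced from a one-dimensional module of a Young subgroup. For $p=2$ these are the Young modules. Let $\OO$ be the ring of Witt vectors of $k$. Throughout, $\lambda\vdash n$ has $p$-core $\kappa$, weight $w$ and $p$-quotient $(\lambda^{(0)},\dots,\lambda^{(p-1)})$. We use three standard facts.

\begin{prop}\label{known}
\begin{itemize}
\item[]
\item[(i)] \cite{JP} The restriction of the skew Specht module $S^{\lambda/\nu}$ to a Young subgroup with two factors is filtered by the modules $S^{\alpha/\nu}\boxtimes S^{\lambda/\alpha}$, where $\nu\subseteq\alpha\subseteq\lambda$.
\item[(ii)] \cite{JK} When $\nu$ is obtained from $\lambda$ by removing $p$-hooks, the parity of the sum of their legs depends only on $\nu$. If $\sgn(\lambda/\nu)$ is the corresponding sign, then for $\rho\vdash w$,
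\[
\chi^\lambda(p\rho\cup1^{|\kappa|})=\sgn(\lambda/\kappa)\,f^\kappa\,\ind^{\Sigma_w}\bigl(\chi^{\lambda^{(0)}}\boxtimes\dots\boxtimes\chi^{\lambda^{(p-1)}}\bigr)(\rho).
\]
\item[(iii)] \cite{P} If a $p$-subgroup $P$ fixes exactly $m$ points, then $\Br_P$ sends the block idempotent of $k\Sigma_n$ with core $\kappa$ to that of $k\Sigma_m$ with core $\kappa$, or to zero if there is none.
\end{itemize}
\end{prop}

\section{Separated partitions}

A \emph{runner} will mean a $p$-runner. It is \emph{active} if its component of the $p$-quotient is nonempty. Its \emph{interval} $[a,b]$ then extends from its first gap to its last bead, and its \emph{windows} are the open intervals $(x,x+p)$ with $x=a,a+p,\dots,b-p$. The windows correspond to the contents of the nodes of the component. Thus each is occupied by a $p$-hook at some stage of any removal of $p$-hooks from $\lambda$ down to $\kappa$. The \emph{leg} of a window is the number of beads in it. The intervals of a $p$-separated partition are disjoint.

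\begin{lemma}\label{windows}
Suppose the intervals of $\lambda$ are disjoint.
\begin{itemize}
\item[(i)] The legs of the windows are unchanged by removing $p$-hooks. They decrease weakly along each interval, and strictly from one interval to a later one.
\item[(ii)] $\lambda$ is $p$-separated if and only if the leg is constant on each interval.
\item[(iii)] If $\alpha\subseteq\nu$ both arise from $\lambda$ by removing $p$-hooks and $|\nu/\alpha|=p$, then $\nu/\alpha$ is a rim hook.
\end{itemize}
\end{lemma}
\begin{proof}
Removing $p$-hooks changes a runner only within its interval. So if $t_j$ is the last bead of $\kappa$ on runner $j$, a window $(x,x+p)$ of runner $i$ has leg $\#\{j\neq i: t_j>x\}$. When runner $j$ is active, $t_j$ lies in its interval. Passing to a later active runner $i'$ therefore removes $i'$ from the count and does not add $i$. This gives (i). The leg is constant on an interval exactly when each inactive runner is full or empty there, which gives (ii).

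The number of nodes of content $c$ in $\nu/\alpha$ is the difference between the numbers of beads $\geq c$ in $\nu$ and $\alpha$. It is constant on each range $x<c\leq x+p$ given by a window, and zero elsewhere. So it equals $1$ on one such range and vanishes otherwise, proving (iii).
\end{proof}

Thus the active runners of a $p$-separated partition have well-defined and distinct legs. For $0\leq\ell\leq p-1$, call $\lambda$ \emph{$\ell$-pure} if for every $q=p^r$, $r\geq1$, it is $q$-separated and all its $q$-hooks have leg $\ell(q-1)/(p-1)$.

\begin{lemma}\label{recursion}
A partition is admissible if and only if it is $p$-separated and each active runner has leg $\ell$ divisible by $\epsilon$ and an $\ell$-pure component. It is $\ell$-pure if and only if it is a $p$-core, or is $p$-separated with one active runner, which has leg $\ell$ and an $\ell$-pure component.
\end{lemma}
\begin{proof}
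Let $\lambda$ be $p$-separated. A $pq$-runner of $\lambda$ is a $q$-runner of a component, so $\lambda$ is $pq$-separated exactly when all components are $q$-separated. A $q$-hook of leg $L$ in the component on a runner of leg $\ell$ corresponds to a $pq$-hook of $\lambda$ with leg
\[
q\ell+L=\ell\,\frac{pq-1}{p-1}+\Bigl(L-\ell\,\frac{q-1}{p-1}\Bigr).
\]
The last term has absolute value less than $q$. So the leg is a multiple of $(pq-1)/(p-1)$ exactly when this term vanishes.
\end{proof}

Being $0$-pure means that, for each $q=p^r$, if a gap is followed by a bead on its own $q$-runner then all later beads lie on that $q$-runner. This is Carter's condition: the hook lengths in any column have equal $p$-adic valuation. By \cite{J,JMu} it holds if and only if $\lambda$ is $p$-regular and $S^\lambda$ is irreducible. In that case $S^\lambda\cong Y^\lambda$, since $S^\lambda$ is a submodule of composition multiplicity one in the self-dual indecomposable module $Y^\lambda$; see \cite[1.1]{H}. The $(p-1)$-pure partitions are the conjugates of these, and for them $S^\lambda\cong Y^{\lambda'}\otimes\sgn$.

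The next result replaces the reduction to Rouquier blocks used in \cite{H}.

\begin{prop}\label{reduction}
Let $\lambda$ be $p$-separated. For each active runner $i$, let $\lambda[i]$ be obtained by removing all $p$-hooks from the other runners. Then $S^\lambda$ is a $p$-permutation module if and only if every $S^{\lambda[i]}$ is. The same holds for direct sums of signed Young modules.
\end{prop}
\begin{proof}
Both classes are closed under induction, restriction, outer tensor products and summands, and both contain the projective module $S^\kappa$.

Let $H=\Sigma_{|\kappa|}\times\Sigma_{pw}$, and let $e\in k\Sigma_n$ and $f\in k\Sigma_{|\kappa|}$ be the block idempotents with core $\kappa$. By Prop.~\ref{known}(i), $fS^\lambda\cong S^\kappa\boxtimes S^{\lambda/\kappa}$. Put $z=\operatorname{Tr}_H^{\Sigma_n}(f)$ and let $P$ be a Sylow $p$-subgroup of $\Sigma_{pw}$. As $f$ has defect zero, only the coset $H$ contributes to $\Br_P(z)$. Hence $\Br_P(ze)=f$, and $ze$ is a unit in the centre of the block. The action of $z$ on $S^\lambda$ factors through $\ind_H^{\Sigma_n}(fS^\lambda)$, so $S^\lambda$ is a summand of this module. Thus $S^\lambda$ lies in either class if and only if $S^{\lambda/\kappa}$ does, and likewise for each $\lambda[i]$.

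Since the intervals are disjoint, $\lambda/\kappa$ is the union of the diagrams $\lambda[i]/\kappa$, no two of which share a row or column. So $S^{\lambda/\kappa}$ is induced from the outer tensor product of the $S^{\lambda[i]/\kappa}$, and the result follows.
\end{proof}

Note that $\lambda[i]$ is again $p$-separated, with the same leg and component on runner $i$.

\section{Brauer quotients}

We recall the following from \cite{Br}. Let $M$ be a $p$-permutation module and $P$ a $p$-subgroup. The Brauer quotient $M(P)$ is a $p$-permutation module for $N(P)/P$. It has as a basis the $P$-fixed elements of any basis permuted by $P$, and a central element $z$ acts on it as $\Br_P(z)$. If $P\unlhd P'$ then $M(P)(P')=M(P')$. If $M$ is indecomposable, its vertices are the maximal $R$ with $M(R)\neq0$; then $M(R)$ is indecomposable projective, and $\End(M)\to\End(M(R))$ is onto. Finally, $p$-permutation modules and their homomorphisms lift to $p$-permutation lattices over $\OO$. The character $\chi_M$ of the lift takes at $x$ the value of the Brauer character of $M(\gen{x_p})$ at $x_{p'}$.

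Fix disjoint $p$-cycles $c_1,c_2,\dots$ and put $Q_a=\gen{c_1,\dots,c_a}$ and $g_a=c_1\cdots c_a$. Then $N(Q_a)/Q_a=(\F_p^\times\wr\Sigma_a)\times\Sigma_{n-pa}$, where $\Sigma_a$ permutes the $c_i$.

Call a $p$-permutation $k\Sigma_n$-module $M$ \emph{orbital} if $\dim M(P)=\dim M(P')$ whenever $p$-subgroups $P\leq P'$ have the same orbits on $\{1,\dots,n\}$. The inclusion $M^{P'}\subseteq M^P$ then induces an isomorphism $M(P')\cong M(P)$, equivariant for $N(P)\cap N(P')$. The inequality $\dim M(P)\geq\dim M(P')$ always holds, so equality passes to summands of $M$ and of its restrictions. Young modules are orbital, because each $M^\mu$ is.

\begin{lemma}\label{character}
If $M$ is orbital then so is $M(Q_a)$, both for $\Sigma_a$ and for $\Sigma_{n-pa}$. Its lift has character $(\rho,\sigma)\mapsto\chi_M(p\rho\cup\sigma)$ on $\Sigma_a\times\Sigma_{n-pa}$.
\end{lemma}
\begin{proof}
The first claim follows from $M(Q_a)(P)=M(Q_aP)$. Lift an element of type $(\rho,\sigma)$ modulo $Q_a$ to an element $x$ of type $p\rho\cup\sigma$. The groups $\gen{x_p}$ and $Q_a\gen{x_p}$ have the same orbits, so $x_{p'}$ has the same Brauer character on the two Brauer quotients.
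\end{proof}

\begin{lemma}\label{criterion}
If $Q_a$ acts trivially on $M(\gen{g_a})$ for every $a$, then $M$ is orbital.
\end{lemma}
\begin{proof}
We show by induction on $|P|$ that $\dim M(P)=\dim M(\hat P)$, where $\hat P$ is a Sylow $p$-subgroup of the Young subgroup with the same orbits as $P$. Write $P=\gen{P_0,y}$ with $P_0$ normal of index $p$, and choose $\hat P_0\geq P_0$ normalized by $P$.

The group $\hat P_0$ is a product over the orbits of $P_0$, which $y$ permutes in cycles of length $1$ or $p$. Multiplying $y$ by an element of $\hat P_0$ gives $z=z_1\cdots z_s$, where $z_i$ has order $p$ and is supported on the $i$th cycle of length $p$. We may take $\hat P=\hat P_0\gen{z_1,\dots,z_s}$.

Choose a basis of $M$ permuted by $\hat P$. By induction a basis element fixed by $P$ is fixed by $\hat P_0$, and hence by $z$. Each $z_i$ is a product of cycles of $z$, so by hypothesis it too fixes this element. Thus $P$ and $\hat P$ fix the same basis elements.
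\end{proof}

Call a module \emph{central} if the centre of $k\Sigma_n$ acts on it by scalars. Specht modules are central, being reductions of irreducible lattices. Let $M$ be a $p$-permutation module in a block of weight $w$. A \emph{stabilizer} of $M$ is a subgroup $A\leq Q_w$ such that $k[Q_w/A]$ is a summand of the restriction of $M$. It is \emph{full} if it projects onto every $\gen{c_i}$.

\begin{lemma}\label{central}
Let $M\neq0$ be a central $p$-permutation module in a block of weight $w$.
\begin{itemize}
\item[(i)] The fixed points $M(\gen{g_a})^{Q_a}$ form a central $p$-permutation $k\Sigma_{n-pa}$-module, which if nonzero lies in a block of weight $w-a$.
\item[(ii)] If $A$ is a full stabilizer, each subgroup of order $p$ in $Q_w/A$ is generated by $c_iA$ for a multiple of $p$ indices $i$.
\item[(iii)] $M$ has a full stabilizer. If $Q_w$ is the only one, then $M$ is orbital.
\end{itemize}
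\end{lemma}
\begin{proof}
(i) The block is given by Prop.~\ref{known}(iii). The coefficients of $E_n(t)=\sum_{x\in\Sigma_n}t^{\operatorname{cyc}(x)}x$ generate the centre \cite{FH}, where $\operatorname{cyc}$ counts cycles. We have $\Br_{\gen{g_a}}E_n(t)=E'(t)E_{n-pa}(t)$, where $E'(t)$ is the analogous sum over $Q_a\rtimes\Sigma_a$. For $1\neq\tau\in\Sigma_a$, each cycle type occurs in $Q_a\tau$ a multiple of $p$ times. So $E'(t)$ acts on $Q_a$-fixed vectors as $(t^p-t)^a$, and the coefficients of $E_{n-pa}(t)$ act there by scalars.

(ii) Apply $\Br_A$ to the sum of all $p$-cycles. The $p$-cycles on the remaining $n-pw$ points contribute a scalar on $M(A)$, since the relevant block has defect zero. So the nilpotent element $\sum_i(1+c_i+\dots+c_i^{p-1})$ acts as a scalar, necessarily zero, on the summand $k[Q_w/A]$ of $M(A)$. Comparing coefficients gives (ii).

(iii) Use induction on $w$, the case $w=0$ being trivial. For $w>0$ the module $M$ is not projective, because a nilpotent central element in the socle of the block acts nontrivially on any given indecomposable projective. So some $M(\gen{g_a})$ with $a\geq1$ is nonzero.

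Take any such $a$, and any indecomposable summand $X$ of $M(\gen{g_a})$ for $Q_a\times\Sigma_{n-pa}$. By (i) and induction, $X^{Q_a}$ has a full stabilizer in $\gen{c_{a+1},\dots,c_w}$. This is the projection of a stabilizer $A\leq Q_w$ of $X$. As $g_a\in A$, we obtain a full stabilizer of $M$. Moreover $Q_a$ is central in $Q_a\times\Sigma_{n-pa}$, so every stabilizer of $X$ meets $Q_a$ in the kernel of its action on $X$. If $A=Q_w$ then $Q_a$ acts trivially on $X$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{Leg lengths in odd characteristic}

In this section $p$ is odd. We show that admissibility is necessary.

\begin{lemma}\label{brick}
A $p$-permutation $k\Sigma_n$-module $M$ with $\End(M)=k$ is orbital.
\end{lemma}
\begin{proof}
Let $R$ be a vertex. The projective module $M(R)$ has endomorphism ring $k$, so it is simple. Hence $R=O_p(N(R))$. Let $B$ be generated by the cycles of those elements of $R$ which move at most $2p$ points. Since $2p<p^2$, these cycles lie in any Sylow $p$-subgroup containing $R$. So $RB$ is a $p$-group normalized by $N(R)$, which forces $B\leq R$.

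Now $M$ is central, and each stabilizer has the form $A=Q_w\cap R^x$. If $A$ is full and $c_i\notin A$, Lemma \ref{central}(ii) gives $c_ic_j^m\in A$ for some $j\neq i$ and some $m$. Then $c_i\in R^x$ by the previous paragraph, a contradiction. Apply Lemma \ref{central}(iii).
\end{proof}

The nonprojective trivial source $k\Sigma_p$-modules are the even Heller translates of $k$. We label them $T_\psi$, where $\psi=T_\psi(Q_1)$ is a character of $\F_p^\times$. The Brauer tree shows that $T_\psi$ lifts to a hook character $\chi^{(p-\ell,1^\ell)}$ with $\ell=\ell(\psi)$ even. Every nonzero projective in the principal block has a hook constituent of odd leg. For a $p$-permutation module $N$, let $N_\ell$ be the sum of the $\psi$-eigenspaces of $N(Q_1)$ with $\ell(\psi)=\ell$. Define a linear operator $u_\ell$ on characters by $u_\ell\chi^\nu=\sum\chi^\alpha$, summed over all $\alpha$ obtained from $\nu$ by removing a $p$-hook of leg $\ell$.

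\begin{prop}\label{necessary}
If $M\neq0$ is orbital and $\chi_M$ is a multiple of $\chi^\lambda$, then $\lambda$ is admissible.
\end{prop}
\begin{proof}
We use induction on $n$. Let $\mathcal R$ consist of $\lambda$ and the partitions obtained from it by removing $p$-hooks.

\emph{Step 1: the legs are even and the intervals are disjoint.}
By Lemma \ref{character} and the Murnaghan--Nakayama rule, each $\nu\in\mathcal R$ has multiplicity of sign $\sgn(\lambda/\nu)$ in the character of the appropriate $M(Q_a)$. So these signs are all positive, and every $p$-hook of every $\nu\in\mathcal R$ has even leg. If two intervals met, some $\nu\in\mathcal R$ would have $p$-hooks $(x,x+p)$ and $(y,y+p)$ with $x<y<x+p$. Removing the second changes the leg of the first by one, which is impossible.

\emph{Step 2: the eigenspaces detect the legs.}
Let $N$ be orbital, with all constituents of $\chi_N$ labelled by $\mathcal R$. We claim that
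\begin{equation}\label{legs}
\chi_{N_\ell}=u_\ell\chi_N.
\end{equation}
Restrict $N$ to the Young subgroup with two factors whose first factor is $\Sigma_p$. Let $V$ be a vertex of an indecomposable summand $X$. If $V$ projects onto $Q_1$, then $V$ and $VQ_1$ have the same orbits, so $X(VQ_1)\neq0$ and $Q_1\leq V$. In every case $V$ is a direct product. Hence $X\cong T\boxtimes Y$, with $T$ projective or equal to some $T_\psi$. The module $N_\ell$ is the sum of those $Y$ for which $T=T_\psi$ and $\ell(\psi)=\ell$.

Take $\alpha\in\mathcal R$ and consider the coefficient of $\chi^\alpha$ in the second factor. It is the character $\sum_\nu\gen{\chi_N,\chi^\nu}\chi^{\nu/\alpha}$ of $\Sigma_p$. Each $\nu/\alpha$ is a rim hook by Lemma \ref{windows}(iii). Its character contains exactly one hook character, once, namely the one with the same leg. These legs are even, so no projective $T$ in the principal block contributes. Thus $\chi^\alpha$ has the same multiplicity on both sides of \eqref{legs}. By Lemma \ref{character} no other constituents occur.

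\emph{Step 3: $\lambda$ is $p$-separated.}
Iterate \eqref{legs}. A sequence $(\ell_1,\dots,\ell_w)$ records the legs in some removal of $p$-hooks from $\lambda$ if and only if $M(Q_w)$ has a weight $(\psi_1,\dots,\psi_w)$ for $(\F_p^\times)^w$ with $\ell(\psi_i)=\ell_i$. Since $\Sigma_w$ permutes the weights, the set of these sequences is closed under rearrangement. So the leg of any window is the leg of a hook removed last, that is, of a window of content zero. By Lemma \ref{windows}(i) the two windows belong to the same runner. Now apply Lemma \ref{windows}(ii).

\emph{Step 4: the components are pure.}
Fix an active runner, with leg $\ell$ and component $\mu$. Using \eqref{legs} to remove the hooks from the other runners, we may assume it is the only active one. By Lemma \ref{character} and Prop.~\ref{known}(ii), $W=M(Q_w)$ is an orbital $k\Sigma_w$-module whose character is a multiple of $\chi^\mu$. By induction $\mu$ is admissible. By Lemma \ref{recursion} it remains to show that if $\mu$ has a $p$-hook of leg $\ell'$, then $\ell'=\ell$.

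Identify the support of $Q_p$ with $\F_p^2$, so that $g_p$ is translation by $(1,0)$ and translation by $(0,1)$ is a $p$-cycle $t\in\Sigma_w$. The groups $P=\gen{g_p,t,c_{p+1},\dots,c_w}$ and $Q_w\gen t$ have the same orbits, so $M(P)\cong W(\gen t)$. Now $GL_2(p)$ normalizes $P$. The transvection $(x,y)\mapsto(x+y,y)$ lies in $Q_w$, so it acts trivially on $M(P)$. Hence so does $SL_2(p)$, and $\operatorname{diag}(a,1)$ and $\operatorname{diag}(1,a)$ act in the same way.

Only $t$-fixed weights of $W$ contribute to $W(\gen t)$. On these $\operatorname{diag}(a,1)$ acts by $\psi(a)^p=\psi(a)$, where $\ell(\psi)=\ell$. On the other hand, \eqref{legs} applied to $W$ shows that $\operatorname{diag}(1,a)$ has an eigencharacter $\psi'$ with $\ell(\psi')=\ell'$. Therefore $\ell'=\ell$.
\end{proof}

\section{Frobenius twists and spheres}

For the converse we resolve $S^\lambda$ by Young modules and compute the Brauer quotients of the resolution. We work with strict polynomial functors \cite{FS}, or equivalently with Schur algebras, for which we refer to \cite{D}. Write $I$ for the identity functor, $F^{(r)}$ for a Frobenius twist, $\Delta(\nu)$ for a Weyl functor and $\nabla(\lambda/\nu)$ for a skew Schur functor, so that $\nabla(n)=\Sym^n$. The exact functor $\Hom(I^{\otimes n},-)$ takes skew Schur functors of degree $n$ to the skew Specht modules of the same shape. It is fully faithful on injectives and takes the injective hull of the simple functor $L(\lambda)$ to $Y^\lambda$.

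The sum--diagonal adjunction and \cite[II.4.11]{ABW} show that, in the sense of exact triangles,
\begin{equation}\label{filt}
\begin{gathered}
\RHom(F\otimes G,\nabla(\lambda/\nu))\ \text{ is filtered by}\\
\RHom(F,\nabla(\alpha/\nu))\otimes\RHom(G,\nabla(\lambda/\alpha)),\quad \nu\subseteq\alpha\subseteq\lambda,
\end{gathered}
\end{equation}
with less dominant $\alpha$ occurring lower down. Since $\RHom(\Delta(\nu),\nabla(\alpha))$ is $k$ for $\alpha=\nu$ and zero otherwise,
\begin{equation}\label{skew}
\RHom(\Delta(\nu)\otimes G,\nabla(\lambda))\cong\RHom(G,\nabla(\lambda/\nu)).
\end{equation}
By Steinberg's tensor product theorem, all composition factors of $\Delta(\nu)\otimes G^{(1)}$ have the $p$-core of $\nu$. Different cores lie in different blocks, so
\begin{equation}\label{core}
\RHom(G^{(1)},\nabla(\lambda/\nu))=0\quad\text{unless $\lambda$ and $\nu$ have the same $p$-core.}
\end{equation}

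Fix a $p$-separated partition with one active runner, of leg $\ell$. Each other runner is full or empty on its interval. Extend these runners, keeping them full or empty, over as long a range as is needed. Let $\theta(\mu)$ be the partition with component $\mu$ on the remaining runner. For $D=\mu/\nu$ put $\theta D=\theta(\mu)/\theta(\nu)$. Up to translation, the connected components of $\theta D$ do not depend on the range, and are obtained by applying $\theta$ to the components of $D$. The map $\theta$ preserves dominance.

Suppose $\theta(\nu)\subseteq\alpha\subseteq\theta(\mu)$ and all three have the same core. Then $\alpha$ agrees with both outside the range, and has the same number of beads on each runner inside it. So $\alpha=\theta(\eta)$ with $\nu\subseteq\eta\subseteq\mu$.

Cha{\l}upnik \cite{C1} made a related computation to the following for partitions with empty core. The use of the adjoint of the twist is also due to him \cite{C2}.

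\begin{prop}\label{untwist}
If $D$ has $m$ nodes and $G$ has degree $m$, then
\[
\Ext^i(G^{(1)},\nabla(\theta D))\cong\Ext^{i-\ell m}(G,\nabla(D)).
\]
\end{prop}
\begin{proof}
Let $K$ be the derived right adjoint of the twist, so that $\RHom(G^{(1)},F)=\RHom(G,KF)$, with $KF=0$ if $p\nmid\deg F$. We have $K\Sym^{pm}=\Sym^m$, the counit being the $p$th power map. The sum--diagonal adjunction gives $K(F\otimes F')=KF\otimes KF'$. Put $X(D)=K\nabla(\theta D)[\ell|D|]$. By \eqref{filt}, \eqref{core} and the remarks above, \eqref{filt} remains true with $X$ in place of $\nabla$.

If $D$ is a row or a column, $\theta D$ is a rim hook of length $pm$. Its Schur functor has the usual injective resolution by tensor products of symmetric powers. The terms in degree $i$ correspond to merging adjacent rows in $i$ places, and the differential is given by multiplication. The functor $K$ kills a term unless all its parts are divisible by $p$. There are $\ell m$ row breaks at positions not divisible by $p$. The positions divisible by $p$ are all breaks when $D$ is a column, and none is a break when $D$ is a row. It follows that $X(D)=\Sym^m$ for a row and $X(D)=\Lambda^m$ for a column.

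We next show, by induction on $m$, that $\RHom(\Delta(\eta),X(D))$ has cohomology only in degree zero for every $\eta$. Equivalently, $X(D)$ is a functor with a good filtration. This holds for rows and columns. It holds for disconnected $D$, because good filtrations are preserved by tensor products.

To exclude negative degrees, use induction on the number of nodes outside the top row, and then on the overlap of the top two rows. We may assume $D$ is connected and is not a row. Form $E$ by adding a node at the right end of the top row. Writing the tensor product in its two orders, \eqref{filt} gives two filtrations of
\[
Z=\RHom(\Delta(\eta)\otimes I,X(E)).
\]
The factors are $\RHom(\Delta(\eta),X(E\setminus x))$, where $x$ runs over the inner corners of $E$ in the first and over the outer corners in the second. The diagram $D$ gives the bottom factor of the second filtration. Every other factor comes from a diagram with fewer nodes outside the top row, or from $D$ with its top row moved one step right. So $Z$ and its quotient by the bottom factor have no cohomology in negative degrees. Hence the bottom factor has none.

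To exclude positive degrees, argue in the same way with the leftmost column, adding a node at its foot. Now $D$ gives the top factor. Both $Z$ and the part below this factor have no cohomology in positive degrees, so the factor has none. This completes the induction.

For a partition $\mu$, the multiplicity of $\nabla(\eta)$ in $X(\mu)$ is therefore an Euler characteristic. In terms of symmetric functions it is $(-1)^{\ell|\mu|}\gen{s_\eta(x_1^p,x_2^p,\dots),s_{\theta(\mu)/\theta(\emptyset)}}$, which is $\delta_{\eta\mu}$ by Prop.~\ref{known}(ii). So $X(\mu)\cong\nabla(\mu)$ for every partition $\mu$. Using \eqref{filt} for $X$ once more, and then \eqref{skew},
\[
\RHom(G,X(\mu/\nu))\cong\RHom(\Delta(\nu)\otimes G,X(\mu))\cong\RHom(G,\nabla(\mu/\nu)).\qedhere
\]
\end{proof}

For $T=I^{(r_1)}\otimes\dots\otimes I^{(r_s)}$ put $h(T)=\sum_j(p^{r_j}-1)/(p-1)$.

\begin{lemma}\label{degree}
If $\lambda$ is $\ell$-pure and $\nu\subseteq\lambda$, then $\Ext^i(T,\nabla(\lambda/\nu))=0$ for $i\neq\ell h(T)$.
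\end{lemma}
\begin{proof}
Write $T=I^{\otimes b}\otimes G^{(1)}$ with $G$ of degree $m$, so that $h(T)=m+h(G)$. Since $I^{\otimes b}$ is projective we may assume $m>0$, and by \eqref{filt} it suffices to consider $\Ext^i(G^{(1)},\nabla(\lambda/\alpha))$. By \eqref{core} and Lemma \ref{recursion}, this vanishes unless $\lambda/\alpha=\theta(\mu)/\theta(\eta)$, where $\mu$ is the $\ell$-pure component of $\lambda$. It is then $\Ext^{i-\ell m}(G,\nabla(\mu/\eta))$, and we finish by induction on $|\lambda|$.
\end{proof}

We cancel these degree shifts by tensoring with the cochains of a representation sphere, which form an endotrivial complex in the sense of Miller \cite{M}. The last step of the proof is a criterion of Bouc \cite{Bo}.

\begin{prop}\label{sufficient}
If $p$ is odd, $\ell$ is even and $\lambda$ is $\ell$-pure, then $S^\lambda$ is a $p$-permutation module.
\end{prop}
\begin{proof}
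Let $J^\bullet$ be a finite injective resolution of $\nabla(\lambda)$. Then $Y^\bullet=\Hom(I^{\otimes n},J^\bullet)$ is a resolution of $S^\lambda$ by sums of Young modules. Let $P$ be a subgroup of a Sylow $p$-subgroup $R$ of $\Sigma_n$, with orbits of sizes $p^{r_1},\dots,p^{r_s}$.

For a $p$-permutation module $N$, the quotient $N(P)$ is naturally the image of the map $N^P\to N_P$ from invariants to coinvariants. For $I^{\otimes n}$ this image is $T=\bigotimes_jI^{(r_j)}$, spanned by the basis tensors which are constant on orbits. Each $\Hom(-,J^i)$ is exact, so $Y^\bullet(P)\cong\Hom(T,J^\bullet)$. By Lemma \ref{degree} its cohomology lies in degree $\ell(n-s)/(p-1)$.

The group $R$ acts on a forest of $p$-ary trees with leaves $1,\dots,n$, preserving a cyclic order $v_0,\dots,v_{p-1}$ on the children of each internal vertex. Let $[v]\in\mathbb C^n$ be the sum of the leaves below $v$. For a primitive $p$th root of unity $\zeta$, the vectors $\sum_i\zeta^i[v_i]$ span a $\mathbb CR$-module $U$. The module $\mathbb C^n$ is the direct sum of its $R$-fixed points and the $p-1$ Galois conjugates of $U$. Hence
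\[
\dim U-\dim U^P=(n-s)/(p-1).
\]
Triangulate the one-point compactification of $U^{\oplus\ell/2}$ equivariantly \cite{I}, so that the stabilizer of each simplex fixes it pointwise. Let $C^\bullet$ be its reduced cochain complex over $k$. This is a bounded complex of permutation $kR$-modules. The complex $C^\bullet(P)$ computes the reduced cohomology of the $P$-fixed sphere, which is $k$ in degree $\ell\dim U^P$.

Thus $Z^\bullet=Y^\bullet\otimes C^\bullet$ has cohomology $\res_RS^\lambda$, and every $Z^\bullet(P)$ has cohomology only in the one degree $\ell\dim U$. Suppose a map $N\to N'$ of permutation $kR$-modules is onto on every Brauer quotient. By induction on $|P|$ it is onto on all $P$-fixed points, so it splits. The dual statement holds for injections. We can therefore split contractible summands from both ends of $Z^\bullet$ until a single term remains. That term is $\res_RS^\lambda$, which is consequently a permutation module.
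\end{proof}

\section{Characteristic two}

In this section $p=2$, and the core of $\lambda$ is $\kappa=\delta_j=(j,j-1,\dots,1)$. The lift of a $2$-permutation Specht module need not have character $\chi^\lambda$, so a different argument is required.

\begin{lemma}\label{domino}
Suppose $S^\lambda$ is a $2$-permutation module and $\lambda$ has $2$-quotient $(\alpha,\beta)$. Then $S^\lambda(\gen{g_w})\cong W\boxtimes S^\kappa$ for a $2$-permutation module $W$ of $Q_w\rtimes\Sigma_w$, and:
\begin{itemize}
\item[(i)] the Brauer character of $W$ on $\Sigma_w$ is given by $\ind(\chi^\alpha\boxtimes\chi^\beta)$;
\item[(ii)] if only one runner is active, $Q_w$ acts trivially on $W$;
\item[(iii)] if both runners are active and their intervals meet, then $W$ has a $kQ_w$-subquotient on which exactly two of the $c_i$ act nontrivially. If also $w=2$, then $\lambda=(2,2)$.
\end{itemize}
\end{lemma}
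\begin{proof}
The factorization follows from Prop.~\ref{known}(iii). Put $g=g_w$ and $H(N)=\ker(1+g)/\operatorname{im}(1+g)$, so that $S^\lambda(\gen g)=H(S^\lambda)$. Filter the restriction of $S^\lambda$ to $\Sigma_{|\kappa|}\times Q_w$ by Prop.~\ref{known}(i). A factor is free for $\gen g$ unless each of its $w$ steps is a domino. Since $\dim H$ is subadditive, $\dim H(S^\lambda)$ is at most $f^\kappa$ times the number of domino tableaux, which is $|\chi^\lambda(g)|$.

As an $\OO\gen g$-lattice, $S^\lambda_\OO$ is a sum of free lattices and lattices of rank one, and $\dim H(S^\lambda)$ counts the latter. So equality holds, and $g$ has the same sign on all summands of rank one. Decomposing into eigenlattices for an element $x$ of odd order commuting with $g$, we see that the Brauer character at $x$ is this sign times $\chi^\lambda(gx)$. Now (i) follows from Prop.~\ref{known}(ii).

Equality also shows that $H(S^\lambda)$ is filtered by the values of $H$ on the factors. The same holds for any Young subgroup obtained by merging consecutive steps.

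In (ii) all domino tableaux have the same innermost domino. So only one factor for $\Sigma_{|\kappa|}\times\Sigma_2\times\Sigma_{2w-2}$ contributes, and $\Sigma_2$ acts trivially on it. The $c_i$ are conjugate under $\Sigma_w$, so they all act trivially on $W$.

In (iii), removing dominoes leads to a partition with two gaps followed immediately by two beads, that is, with a removable $2\times2$ square. Merging these two steps gives a factor which is the outer product of $S^\kappa$, $S^{(2,2)}$ and trivial modules. On $S^{(2,2)}$ two disjoint transpositions act equally and nontrivially, so $H$ leaves this factor unchanged and it gives the subquotient. If $w=2$ then $\lambda/\delta_j$ is a $2\times2$ square, which forces $j=0$.
\end{proof}

\begin{lemma}\label{overlap}
Suppose $S^\lambda$ is a $2$-permutation module, both runners are active, and their intervals meet. Then $\lambda=(2,2)$.
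\end{lemma}
\begin{proof}
Assume $w>2$ and write $Q=Q_w$. A stabilizer $A$ of $W$ divides $\{1,\dots,w\}$ into \emph{classes} according to the coset $c_iA$. Call $\{i:c_i\in A\}$ the zero class. Since $g_w\in A$, the other classes have even size by Lemma \ref{central}(ii). By Lemma \ref{domino}(iii), some indecomposable summand $X$ of $W$ has a stabilizer $A$ with at least two nonempty classes. The stabilizers of $X$ are exactly the $\Sigma_w$-conjugates $A'$ of $A$.

Let $J$ be the radical of $kQ$, and let $T_{A'}$ be the image of $X^{A'}$ in $X/JX$. Then
\[
X/JX=\bigoplus T_{A'},\qquad JX/J^2X=\bigoplus T_{A'}\otimes_{\F_2}Q/A',
\]
where $v\otimes c$ stands for $(1+c)v$. Apply $\Br_{\gen{g_w}}$ to the sum of all $4$-cycles. This shows that the nilpotent element $\sum_{i<l}(c_i+c_l)s_{il}$ acts as zero on $W$, where $s_{il}\in\Sigma_w$ is the transposition. So for $0\neq v\in T_A$,
\[
\sum_{i<l}s_{il}v\otimes c_ic_l=0.
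\]
A term is nonzero exactly when $i$ and $l$ lie in different classes. For such a pair, some other transposition must therefore carry $A$ to the same conjugate as $s_{il}$ does.

We may assume that the class $B$ of $i$ is not the zero class. The second transposition must also produce the nonzero class $(B\setminus\{i\})\cup\{l\}$. As nonzero classes have even size, this is possible only if $B=\{i,i'\}$, the class of $l$ is a nonzero class $\{l,l'\}$, and the transposition is $s_{i'l'}$.

Hence $w=2d$, and there are $d\geq2$ classes, all nonzero and of size two. The elements $s_{il}s_{i'l'}$ normalize $A$. So $A$, taken modulo the products $c_ic_{i'}$, is a $\Sigma_d$-invariant subspace of $\F_2^d$ with no vector of weight one or two. It is zero, or $d\geq3$ and it is spanned by $(1,\dots,1)$. There are at least $(2d-1)!!$ conjugates of $A$, whence
\begin{equation}\label{lower}
\dim X\geq12\quad(d=2),\qquad\dim X\geq\frac{(2d)!}{2\cdot d!}\quad(d\geq3).
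\end{equation}

We compare this with $\dim W=\binom{2d}{a}f^\alpha f^\beta$, where $a=|\alpha|\leq d$. Put $\pi(\gamma)=(f^\gamma)^2/|\gamma|!$. We claim that $\pi(\gamma)<1/2$ when $m=|\gamma|\geq4$. For $m=4,5,6$ the largest degrees are $3,6,16$. For $m\geq7$ let $\gamma$ have $r$ removable nodes, so $m\geq r(r+1)/2$. Restricting $\chi^\gamma$ to $\Sigma_{m-1}$ and inducing back gives $r\chi^\gamma$ and at most $r(r+1)$ other irreducible characters, each once. By the Cauchy--Schwarz inequality,
\[
m!-(f^\gamma)^2\geq\frac{(m-r)^2}{r(r+1)}(f^\gamma)^2>(f^\gamma)^2,
\]
proving the claim. Now
\[
(\dim W)^2=\Bigl(\frac{(2d)!}{d!}\Bigr)^2\pi(\alpha)\,\pi(\beta)\binom{2d}{a}\Big/\binom{2d}{d}.
\]
If $d\geq5$ then $\pi(\beta)<1/2$. Also $\pi(\alpha)<1/2$ if $a\geq4$, while the binomial ratio is at most $120/252$ if $a\leq3$. This contradicts \eqref{lower}. For $d=2$ and $d=4$ the character degrees give $\dim W\leq8<12$ and $\dim W\leq672<840$. For $d=3$ they give $\dim W\leq45<60$, unless $\alpha=\beta=(2,1)$ and $\dim W=80$.

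In this last case $|Q/A|=4$ and $\dim T_A=1$. So the Brauer character of $X$ on $\Sigma_6$ is induced from that of $k[Q/A]$ on $\Sigma_2\wr\Sigma_3$. At the classes $1$, $(3)$, $(3,3)$ its values are $(60,0,3)$, and those of $W$ are $(80,-4,2)$. A complement to $X$ therefore lifts to a character with values $(20,-4,-1)$. The irreducible characters of $\Sigma_6$ have values
\[
(1,1,1),\ (5,2,-1),\ (5,-1,2),\ (9,0,0),\ (10,1,1),\ (16,-2,-2).
\]
The only sum of these beginning with $(20,-4)$ is $4\cdot(5,-1,2)$, a contradiction.
\end{proof}

We recall from \cite{E} the Brauer quotients of Young modules. If $\sigma=\sum_r2^r\sigma(r)$ with each $\sigma(r)$ $2$-restricted, then a vertex $R$ of $Y^\sigma$ is a Sylow subgroup of the Young subgroup with $|\sigma(r)|$ factors $\Sigma_{2^r}$ for each $r$. Moreover $N(R)/R=\prod_r\Sigma_{|\sigma(r)|}$ and $Y^\sigma(R)=\boxtimes_rY^{\sigma(r)}$. Every indecomposable projective module for $N(R)/R$ arises in this way.

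The vertices of the summands of an orbital module are Sylow subgroups of Young subgroups. So for $p=2$ \emph{the orbital modules are exactly the sums of Young modules}. It also follows that if $Y^\sigma$ has core $\kappa$ and weight $w$, and $Y^\sigma(Q_w)\neq0$, then
\begin{equation}\label{young}
\sigma=\kappa+2\nu\quad\text{and}\quad Y^\sigma(Q_w)\cong Y^\nu\boxtimes S^\kappa\quad\text{for some }\nu\vdash w.
\end{equation}

\begin{lemma}\label{centralyoung}
A central Young module $Y^\sigma$ with core $\kappa=\delta_j$ satisfies \eqref{young}, and $\nu$ has at most $j+1$ parts.
\end{lemma}
\begin{proof}
A full stabilizer has the same orbits as $Q_w$, so Lemma \ref{central}(iii) gives $Y^\sigma(Q_w)\neq0$. Suppose $\nu$ has at least $m=j+2$ parts. Then $\res_{\Sigma_m}\chi^\nu$ contains the sign character, so $\res_{\Sigma_m}Y^\nu$ has the summand $Y^{(1^m)}$. The module $Y^\sigma(Q_{w-m})$ is orbital, and is central by Lemma \ref{central}(i). Applying \eqref{young} to its summands, we find that $Y^\tau$ is one of them, where $\tau=\kappa+2(1^m)$. So $Y^\tau$ is central.

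The partition $\tau$ is $\delta_m$ with a node added in row $m$. The functor $F=\nabla(\delta_m)\otimes I$ has a good filtration whose factors, from the top down, are obtained by adding a node in rows $1,\dots,m+1$. The sum of all transpositions gives a central element $z$ of the Schur algebra, which acts on all these factors by one scalar $c$.

On $\ind S^{\delta_m}$ the element $z$ differs by a scalar from the last Jucys--Murphy element. As $S^{\delta_m}$ is simple with $m+1$ conormal nodes of one residue, the minimal polynomial has degree $m+1$ by \cite[5.20]{CR}. So $(z-c)^mF\neq0$, and $z-c$ induces a nonzero map from each factor to the next one down. Since $m\geq2$, the socle $L(\tau)$ of $\nabla(\tau)$ is a composition factor of $(z-c)F$. Hence the nilpotent operator $z-c$ is nonzero on the injective hull of $L(\tau)$, and so on $Y^\tau$. This is a contradiction.
\end{proof}

\begin{prop}\label{two}
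If $S^\lambda$ is a $2$-permutation module and $\lambda\neq(2,2)$, then $\lambda$ is admissible.
\end{prop}
\begin{proof}
If both runners are active then $\lambda$ is $2$-separated by Lemma \ref{overlap}. So by Prop.~\ref{reduction} and Lemma \ref{recursion} we may assume that exactly one runner is active. Every full stabilizer of $S^\lambda$ contains $g_w$, by Lemma \ref{central}(ii), and so equals $Q_w$, by Lemma \ref{domino}(ii). Hence $S^\lambda$ is orbital, and is a sum of central Young modules.

By Lemma \ref{centralyoung}, each constituent of the lift of $S^\lambda$ is labelled by a partition with core $\delta_j$ and at most $j+1$ parts. Such a partition has the form $\delta_j+2\nu$ and has no removable node of residue $j$. So the $j$-restriction of $S^\lambda$ is zero, and $\lambda$ has no removable node of residue $j$.

Add all $r$ addable nodes of residue $j$ to $\lambda$, obtaining $\lambda^+$. This interchanges the positions $x-1$ and $x$ for all $x\equiv j\pmod 2$, so $\lambda^+$ has core $\delta_{j+1}$. By Pieri's rule $S^{\lambda^+}$ is a block component of $\ind(S^\lambda\boxtimes S^{(r)})$, so it is again a sum of Young modules. The argument can thus be repeated indefinitely.

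Let $b$ be the last bead on the runner of parity $j$, and $a$ the first gap on the other runner. The odd number $b-a$ decreases by two at each step. It can never equal $1$, since this would give a removable node of the forbidden residue. So $b<a$, and $\lambda$ is $2$-separated.

Since $S^{\lambda'}$ is dual to $S^\lambda$, we may assume the active runner has leg $0$. Then $\lambda$ is $2$-regular, so $\End(S^\lambda)=k$ by \cite[13.17]{J}. Being self-dual, $S^\lambda$ is irreducible. Hence $\lambda$ is $0$-pure.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
For odd $p$ the following are equivalent:
\begin{itemize}
\item[(i)] $S^\lambda$ has trivial source;
\item[(ii)] the Specht lattice $S^\lambda_\OO$ has trivial source;
\item[(iii)] $\chi^\lambda$ is afforded by a trivial source $\OO\Sigma_n$-lattice;
\item[(iv)] $\lambda$ is admissible.
\end{itemize}
For $p=2$, the module $S^\lambda$ is a direct sum of Young modules if and only if $\lambda$ is admissible. The only other $2$-permutation Specht module is $S^{(2,2)}$.
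\end{theorem}
\begin{proof}
Let $p$ be odd and assume (i). Since $\End(S^\lambda)=k$ \cite[13.17]{J}, the lift has an irreducible character $\chi^\nu$. The maps $S^\lambda\hookrightarrow M^\lambda$ and $M^{\lambda'}\otimes\sgn\twoheadrightarrow S^\lambda$ lift, giving $\nu\unrhd\lambda$ and $\lambda\unrhd\nu$. The lifted inclusion is injective modulo $p$, so its image is the pure sublattice $S^\lambda_\OO$. This proves (ii), and (iii) is then immediate. Lemma \ref{brick} and Prop.~\ref{necessary} show that (iii) implies (iv). Lemma \ref{recursion} and Props.~\ref{reduction} and \ref{sufficient} show that (iv) implies (i).

Let $p=2$. If $\lambda$ is admissible, each $\lambda[i]$ is $0$-pure or $1$-pure, so $S^{\lambda[i]}$ is a Young module. By Prop.~\ref{reduction}, $S^\lambda$ is a sum of Young modules. The module $S^{(2,2)}$ is inflated from the projective simple $k\Sigma_3$-module. It has trivial source and its vertex is the normal Klein four-group, so it is not a Young module. Prop.~\ref{two} excludes all other partitions.
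\end{proof}

\begin{cor}\label{signed}
For every prime $p$, the module $S^\lambda$ is a direct sum of signed Young modules if and only if, for all $q=p^r$ with $r\geq1$, $\lambda$ is $q$-separated and each $q$-hook has leg $0$ or $q-1$.
\end{cor}
\begin{proof}
For $p=2$ this is part of the theorem. For odd $p$ the condition says that $\lambda$ is admissible and its active runners have leg $0$ or $p-1$. This is sufficient by Prop.~\ref{reduction}. Conversely, let $N$ be a signed Young module. Then $\F_p^\times$ acts on $N(Q_1)$ only by the trivial and sign characters, for which $\ell(\psi)$ is $0$ and $p-1$. Now apply Theorem \ref{main} and \eqref{legs}.
\end{proof}

\section{Final Remarks}

For odd $p$ a self-dual Specht module is irreducible. So by \cite{H} the partitions in Corollary \ref{signed} label exactly the irreducible Specht modules. When $p=3$ the only even legs of runners are $0$ and $2$, so a Specht module has trivial source if and only if it is irreducible. When $p\geq5$ there are reducible trivial source Specht modules of every positive weight $w$: take the component $(1)$ on a runner of leg $2$ and the component $(w-1)$ on a runner of leg $0$.

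The labelling problem raised in \cite{H} was solved for odd $p$ in \cite{DL}. We can also answer it for $p=2$. Let $\lambda$ be admissible. Keeping only the hooks on the runner of leg $0$ gives a partition $\kappa+2\alpha$. Keeping only those on the runner of leg $1$ gives the conjugate of a partition $\kappa+2\beta$.

\begin{prop}
For $p=2$ and $\lambda$ admissible, $S^\lambda\cong\bigoplus_\nu(Y^{\kappa+2\nu})^{\oplus m_\nu}$, where $m_\nu$ is the multiplicity of $Y^\nu$ as a summand of $\ind^{\Sigma_w}(Y^\alpha\boxtimes Y^\beta)$.
\end{prop}
\begin{proof}
The modules $S^{\lambda[i]}$ are $Y^{\kappa+2\alpha}$ and $Y^{\kappa+2\beta}$. By \eqref{young}, the corresponding skew modules $S^{\lambda[i]/\kappa}$ have Brauer quotients $Y^\alpha$ at $Q_{|\alpha|}$ and $Y^\beta$ at $Q_{|\beta|}$. Since $S^{\lambda/\kappa}$ is induced from their outer product, $S^\lambda(Q_w)\cong\ind(Y^\alpha\boxtimes Y^\beta)\boxtimes S^\kappa$. By Lemma \ref{centralyoung} every summand of $S^\lambda$ satisfies \eqref{young}, and the result follows.
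\end{proof}

When $\alpha$ and $\beta$ have one part, this recovers the characteristic two decomposition of $S^{(a,m-1,\dots,2,1^b)}$ in \cite{DG}. That paper also treats Hecke algebras, where Brauer quotients are not available.

\begin{problem}
Determine which Specht modules for the Iwahori--Hecke algebra of $\Sigma_n$ at parameter $-1$ are direct sums of Young modules.
\end{problem}

\end{document}
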